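# A packing proof of the Kleiner–Leeb theorem on groups quasi-isometric to Nil × X

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleiner and Leeb determined the structure of finitely generated groups quasi-isometric to the product of a nilpotent Lie group and a symmetric space $X$ of noncompact type. Classical rigidity theorems make such a group act cocompactly on $X$. The difficulty is to show that its image in $\mathrm{Isom}(X)$ is discrete. We prove this with one packing argument and elementary linear algebra.

## 1. Introduction

Let $X$ be a symmetric space of noncompact type with no Euclidean factor. Let $N$ be a simply connected nilpotent Lie group with a left-invariant Riemannian metric.

We scale the irreducible factors of $X$ so that homothetic factors are isometric. This does not change the quasi-isometry class of $X$. The convention is omitted in [KL] but is necessary; see [KL09] and Section 5, which also treats arbitrary scalings.

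**Theorem (Kleiner–Leeb [KL, Theorem 1.1]).** *If a finitely generated group $\Gamma$ is quasi-isometric to $N\times X$, then there is an exact sequence*
$$1\to H\to\Gamma\to L\to 1,$$
*where $H$ is finitely generated and quasi-isometric to $N$, and $L$ is a uniform lattice in $\mathrm{Isom}(X)$.*

### Previous proofs

The rigidity theorems recalled in Section 3 give a homomorphism $\Gamma\to\mathrm{Isom}(X)$ with cocompact image $L$. When $N$ is nontrivial, the action of $\Gamma$ on $X$ is not proper, and those theorems do not show that $L$ is discrete. One knows only that $L$ has polynomially many elements of word length at most $r$ near the identity.

The core of [KL] is the proof that this forces discreteness (Proposition 5.3 in the arXiv version). It uses four lemmas and a sublemma, and has two cases.

* If the identity component of $\overline L$ is nilpotent, convexity and an analysis of parabolic isometries produce an element contracting an abelian normal subgroup.
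* Otherwise, the upper central series and iterated commutators produce a rapidly shrinking sequence of elements.

In each case, superpolynomially many small elements are then built as explicit products.

The case $\mathbb R\times\mathbb H^2$ is due to Rieffel [Ri], with another proof by Kapovich and Leeb [KaL]. Carrière [Ca] and Breuillard and Gelander [BGe] proved related growth theorems for dense subgroups of connected non-nilpotent Lie groups. These use Zimmer's theorem on amenable actions and the topological Tits alternative, respectively. I know of no proof of the general theorem simpler than that of [KL]. Margolis's recent work on $\mathbb Z$-by-hyperbolic groups [Mg] still relies on its growth estimate.

### What is new

The contribution is the proof of discreteness in Section 2. If $L$ is not discrete, take the nontrivial element of a large word ball that is closest to the identity, and rescale it to get a unit vector $v$ in the Lie algebra. Packing shows that the $L$-conjugacy class of $v$ is closed and discrete. Linear algebra then gives $v=0$.

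This replaces all of Section 5 of [KL]. It has no case distinction. It uses no structure theory of $\overline L$, no geometry of parabolic isometries, no iterated commutators and no construction of long products. Its only Lie-theoretic input is the standard matrix model of $\mathrm{Isom}(X)$.

Sections 3 and 4 follow the outline of [KL], with the correction from [KL09] for permuted factors. Like [KL], they quote the classical splitting and rigidity theorems for quasi-isometries, which I do not claim to simplify. No result proved in [KL] or [KL09] is assumed.

Choosing an element closest to the identity goes back to the proofs of Jordan's theorem by Bieberbach and Frobenius. Breuillard and Green [BGr] combined nearest neighbours with small doubling in unitary groups, following an idea of Solymosi [So]. Minimizing the norm on an orbit is the device of Kempf and Ness [KN].

## 2. Discreteness

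Let $G=\mathrm{Isom}(X)$. We use its standard matrix model; see [He] for background. The adjoint representation identifies $G$ with an open subgroup of the automorphism group of its semisimple Lie algebra, hence with a closed subgroup of $\mathrm{GL}_n(\mathbb R)$.

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition. In a suitable basis, $\mathfrak k$ consists of skew-symmetric matrices and $\mathfrak p$ of symmetric matrices. Also $\mathfrak k=[\mathfrak p,\mathfrak p]$. Thus:

> $(*)$ The Lie algebra $\mathfrak g\subset M_n(\mathbb R)$ is closed under transposition, is generated by its symmetric elements, and has trivial centre.

We use the norm $\|w\|^2=\operatorname{tr}(ww^T)$ on matrices.

**Proposition 1.** *Let $L\le G$ be a finitely generated subgroup, with word length $|\cdot|$, such that $G=CL$ for some compact set $C$. Suppose that, for some neighbourhood $U$ of the identity $I$, the cardinality of*
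$$A_r=\{g\in L\cap U:\ |g|\le r\}$$
*is bounded by a polynomial in $r$. Then $L$ is discrete.*

**Proof.** We may shrink $U$ so that it is open and relatively compact. We first note that there is a constant $K$ such that, for infinitely many integers $r$,
$$\#\{g\in L\cap UU:\ |g|\le 4r\}\ \le\ K\cdot\#A_r. \tag{1}$$
Indeed, $\overline L\subset LU$, so the compact set $\overline L\cap\overline{UU}$ is covered by finitely many translates $b_1U,\dots,b_kU$ with $b_i\in L$. For $r\ge\max|b_i|$, the left side of (1) is therefore at most $k\cdot\#A_{5r}$. The ratio $\#A_{5r}/\#A_r$ cannot tend to infinity, because $\#A_{5^j}$ grows at most exponentially in $j$. This gives (1).

Suppose that $L$ is not discrete. Among the finitely many $g\in L\setminus\{I\}$ with $|g|\le 2r$, choose $g_r$ closest to $I$. Then $\varepsilon_r=\|g_r-I\|$ tends to $0$. From now on, let $r\to\infty$ along a sequence for which (1) holds and
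$$\frac{g_r-I}{\varepsilon_r}\longrightarrow v,\qquad \|v\|=1.$$
For large $r$, the matrix $\log g_r=g_r-I+O(\varepsilon_r^2)$ lies in $\mathfrak g$. Hence $v\in\mathfrak g$. Write $v^L=\{ava^{-1}:a\in L\}$, and define $v^G$ likewise.

*Step 1: $v^L$ is closed and discrete.* Let $w_i=a_iva_i^{-1}$, for $1\le i\le s$ and $a_i\in L$, be distinct points at mutual distances less than $1$. We show that $s\le K$.

Put $h_i=a_ig_ra_i^{-1}=I+\varepsilon_rw_i+o(\varepsilon_r)$. Then
$$h_ih_j^{-1}=I+\varepsilon_r(w_i-w_j)+o(\varepsilon_r).$$
For $i\ne j$ and large $r$, this element is nontrivial and is closer to $I$ than $g_r$ is. So $|h_ih_j^{-1}|>2r$.

It follows that $A_rh_1,\dots,A_rh_s$ are pairwise disjoint: if $xh_i=yh_j$ with $x,y\in A_r$, then $h_ih_j^{-1}=x^{-1}y$ has length at most $2r$. For large $r$ we also have $h_i\in U$ and $|h_i|\le 2r+2|a_i|\le3r$. So these $s$ translates all lie in the set counted in (1), and $s\le K$.

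Consequently every bounded subset of $v^L$ is finite, which proves Step 1.

*Step 2: the elements of $v^L$ commute.* Let $w\in v^L$. The points $g_rwg_r^{-1}\in v^L$ converge to $w$, so by Step 1 they equal $w$ for large $r$. Thus $w$ commutes with $(g_r-I)/\varepsilon_r$, and hence with $v$. Conjugating by $L$ gives the claim.

*Step 3: $v$ is diagonalizable over $\mathbb C$.* Since $v^L$ is closed and $C$ is compact, the set
$$v^G=\bigcup_{c\in C}c\,v^Lc^{-1} \tag{2}$$
is closed. Choose $w\in v^G$ of least norm. The symmetric matrix $z=[w,w^T]$ lies in $\mathfrak g$ by $(*)$. Minimality gives
$$0=\frac12\,\frac{d}{dt}\Big|_{t=0}\|e^{tz}we^{-tz}\|^2=\operatorname{tr}([z,w]\,w^T)=\operatorname{tr}(z\,[w,w^T])=\|z\|^2 .$$
So $w$ is a normal matrix, and its conjugate $v$ is diagonalizable over $\mathbb C$.

*Step 4: $v=0$.* By Steps 2 and 3, the matrices in $v^L$ are simultaneously diagonalizable. They all have the same eigenvalues, so there are at most $n!$ of them. By (2), $v^G$ is bounded.

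Let $p\in\mathfrak g$ be symmetric, with eigenvalues $\lambda_i$. In an eigenbasis of $p$, the entries of $e^{tp}ve^{-tp}$ are $e^{t(\lambda_i-\lambda_j)}v_{ij}$. They are bounded for $t\in\mathbb R$, so $v_{ij}=0$ whenever $\lambda_i\ne\lambda_j$. That is, $[p,v]=0$. By $(*)$, $v$ is central in $\mathfrak g$, so $v=0$. This contradicts $\|v\|=1$. ∎

## 3. The action on $X$

We write $\approx$ for equality up to a distance bounded independently of all the points and group elements involved.

A *quasi-action* of a group on a space $Y$ is a family of quasi-isometries $f_\gamma:Y\to Y$ with common constants, such that $f_1\approx\mathrm{id}$ and $f_\gamma f_\delta\approx f_{\gamma\delta}$. It is *cobounded* if some quasi-orbit $\{f_\gamma(y)\}_\gamma$ is coarsely dense in $Y$.

### Quoted results

Let $X=X_1\times\dots\times X_m$ be the decomposition into irreducible factors, and let $p_i:N\times X\to X_i$ be the projections. Let $Y$ denote an irreducible symmetric space of noncompact type.

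**(R1)** *For every quasi-isometry $F$ of $N\times X$, there are a permutation $\sigma$ and quasi-isometries $F_i:X_i\to X_{\sigma(i)}$ with $p_{\sigma(i)}F\approx F_ip_i$. The error and the constants of $F_i$ are bounded in terms of the constants of $F$.*

This is [KKL, Theorem B], the form of the splitting theorem of [KL97] that allows a nilpotent factor. It applies because the asymptotic cones of $N$ are homeomorphic to Euclidean space [P83].

**(R2)** *Quasi-isometric irreducible symmetric spaces of noncompact type are homothetic* [Mo, P89, KL97].

**(R3)** *If $Y$ is not a real or complex hyperbolic space, then every quasi-isometry of $Y$ is at bounded distance from a unique isometry. The distance is bounded in terms of the quasi-isometry constants.* See [P89, Théorème 1] and [KL97, Theorem 1.1.3].

**(R4)** *Let $Y$ be a real or complex hyperbolic space. A countable uniformly quasiconformal group of homeomorphisms of $\partial Y$ that is cocompact on distinct triples is quasiconformally conjugate into $\mathrm{Isom}(Y)$. On the circle, read "quasisymmetric" for "quasiconformal".*

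For real hyperbolic spaces of dimension at least $3$, this is due to Tukia [T86]. For complex hyperbolic spaces, see [P89, §11] and Chow [Ch], whose proof does not require discreteness, as noted in [KL09]. On the circle, nondiscrete groups are covered by Hinkkanen [Hi], and discrete ones by the convergence group theorem [T88, Ga, CJ]; see [Ri, §4]. Markovic [Mk] later removed the cocompactness hypothesis on the circle.

We also use the standard boundary correspondence in rank one [Pa, DK]:

* Quasi-isometries with common constants have uniformly quasiconformal boundary maps, and two of them with the same boundary map are uniformly close.
* Every quasiconformal boundary map comes from a quasi-isometry.
* Cobounded quasi-actions are cocompact on distinct triples.

In the language of quasi-actions, (R3) and (R4) therefore say the following.

> **(S)** For a cobounded quasi-action $(f_\eta)$ of a countable group $\Lambda$ on $Y$, there are a homomorphism $\tau:\Lambda\to\mathrm{Isom}(Y)$ and a quasi-isometry $q:Y\to Y$ with $qf_\eta\approx\tau(\eta)q$.

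In case (R3), take $q=\mathrm{id}$ and let $\tau(\eta)$ be the isometry close to $f_\eta$. Uniqueness makes $\tau$ a homomorphism. In case (R4), let $\tau$ be the conjugated boundary action and let $q$ extend the conjugating map. Then $qf_\eta$ and $\tau(\eta)q$ have common constants and the same boundary map.

### Equivariant coordinates

**Lemma 2.** *Let $\Gamma$ be as in the Theorem. There are a homomorphism $\rho:\Gamma\to G$, a point $o\in X$ and a map $\nu:\Gamma\to N$ such that*
$$\Phi:\Gamma\to N\times X,\qquad \Phi(\gamma)=(\nu(\gamma),\rho(\gamma)o),$$
*is a quasi-isometry.*

**Proof.** Let $\phi=(\nu,\phi_1,\dots,\phi_m):\Gamma\to N\times X$ be a quasi-isometry with coarse inverse $\bar\phi$. Apply (R1) to the maps $y\mapsto\phi(\gamma\bar\phi(y))$, which have common constants. We obtain permutations $i\mapsto\gamma i$ and quasi-isometries $f_{\gamma,i}:X_i\to X_{\gamma i}$, with common constants, such that
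$$\phi_{\gamma i}(\gamma x)\approx f_{\gamma,i}(\phi_i(x))\qquad(\gamma,x\in\Gamma). \tag{3}$$

Compare (3) for $\gamma\delta$ with (3) applied first to $\delta$ and then to $\gamma$. This shows that $\phi_{(\gamma\delta)i}$ and $\phi_{\gamma(\delta i)}$ are bounded on the same subsets of $\Gamma$. Since $\phi$ is coarsely onto and the factors are unbounded, $(\gamma\delta)i=\gamma(\delta i)$. The same comparison then gives $f_{\gamma\delta,i}\approx f_{\gamma,\delta i}f_{\delta,i}$.

Thus $\Gamma$ acts on the indices, and the stabilizer $\Gamma_i$ of $i$ quasi-acts on $X_i$. Since $\Gamma_i$ has finite index, $\phi_i(\Gamma_i)$ is coarsely dense in $X_i$. By (3), this quasi-action is cobounded.

Fix an orbit $J$ of indices and an index $i\in J$. Let $\tau:\Gamma_i\to\mathrm{Isom}(X_i)$ and $q$ be given by (S). Then $\psi=q\phi_i$ satisfies
$$\psi(\eta x)\approx\tau(\eta)\psi(x)\qquad(\eta\in\Gamma_i,\ x\in\Gamma). \tag{4}$$

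For each $j\in J$, choose $t_j\in\Gamma$ with $t_jj=i$. Define $\Psi:\Gamma\to X_i^J$ by $\Psi(x)_j=\psi(t_jx)$. By (3), $\Psi(x)_j\approx qf_{t_j,j}(\phi_j(x))$. So $\phi$ remains a quasi-isometry when its coordinates $(\phi_j)_{j\in J}$ are replaced by $\Psi$.

The group $\Gamma$ acts isometrically on $X_i^J$ by the usual induced action:
$$(\gamma y)_j=\tau(t_j\gamma t_k^{-1})\,y_k,\qquad k=\gamma^{-1}j.$$
Applying (4) with $\eta=t_j\gamma t_k^{-1}\in\Gamma_i$ and $x=t_k$ gives $\Psi(\gamma)\approx\gamma\Psi(1)$.

By (R2) and our scaling convention, $X_i^J$ is isometric to $\prod_{j\in J}X_j$. Carry out the construction for every orbit $J$. Let $\rho$ be the product of the resulting actions, and let $o$ have the points $\Psi(1)$ as its components. ∎

## 4. Proof of the Theorem

Take $\rho,o,\nu,\Phi$ from Lemma 2, and put $L=\rho(\Gamma)$ and $H=\ker\rho$. Choose $\lambda$ and $R$ so that $\Phi$ is a $(\lambda,R)$-quasi-isometry with $R$-dense image. Generate $L$ by the images of the generators of $\Gamma$.

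**$L$ is a uniform lattice.** The orbit $Lo$ is $R$-dense in $X$. So $G=LC$, where $C=\{g:d(o,go)\le R\}$ is compact and symmetric. Taking inverses gives $G=CL$.

Let $U=\{g:d(o,go)<1\}$. An element of $L\cap U$ of length at most $r$ lifts to some $\gamma\in\Gamma$ of length at most $r$, and
$$\Phi(\gamma)\in B_N(\nu(1),\lambda r+R)\times B_X(o,1).$$
Since $N$ has polynomial volume growth [Gu], this set is covered by polynomially many balls of radius $2$. The preimage under $\Phi$ of such a ball has uniformly bounded diameter, hence uniformly bounded cardinality. So Proposition 1 applies, and $L$ is discrete. Being cocompact, it is a uniform lattice.

**$H$ is finitely generated and quasi-isometric to $N$.** The set $L\cap C$ is finite. So $\rho^{-1}(C)$ is a finite union of cosets of $H$, and lies within bounded distance of $H$.

Every point of $N\times\{o\}$ is within $R$ of some $\Phi(\gamma)$, and any such $\gamma$ lies in $\rho^{-1}(C)$. Hence $\Phi(H)$ is a coarsely dense subset of $N\times\{o\}$. It follows that $\nu:H\to N$ is a quasi-isometry for the metric that $H$ inherits from $\Gamma$.

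Given $h\in H$, cut a minimizing geodesic from $\nu(1)$ to $\nu(h)$ into unit steps, the last possibly shorter. Approximate the division points by points of $\nu(H)$. This gives a chain in $H$ from $1$ to $h$ with at most $D|h|_\Gamma+D$ steps, each of $\Gamma$-length at most $D$, where $D$ is independent of $h$.

Thus the finite set $T=\{h\in H:|h|_\Gamma\le D\}$ generates $H$, and
$$D^{-1}|h|_\Gamma\le|h|_T\le D|h|_\Gamma+D.$$
So $H$, with its own word metric, is quasi-isometric to $N$. ∎

## 5. The scaling convention

The convention was used only at the end of Lemma 2. For an arbitrary scaling, the proof applies unchanged whenever $\Gamma$ permutes only isometric factors. In general, $\mathrm{Isom}(X)$ has finite index in the isometry group of the rescaled space. So the conclusion always holds for a finite-index subgroup of $\Gamma$ containing $H$.

It can fail for $\Gamma$ itself, as the following version of an example in [KL09] shows. Let $N$ be trivial, and let $X$ be a product of two hyperbolic planes of different curvatures. Then $\mathrm{Isom}(X)=\mathrm{PGL}_2(\mathbb R)^2$. Let $\Gamma=(S\times S)\rtimes\mathbb Z/2$, where $S$ is a closed hyperbolic surface group and $\mathbb Z/2$ exchanges the two copies. This group is quasi-isometric to $X$.

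Under any homomorphism $\Gamma\to\mathrm{PGL}_2(\mathbb R)$, the two copies of $S$ have conjugate, commuting images. Centralizers of nontrivial elements of $\mathrm{PGL}_2(\mathbb R)$ are virtually abelian, so both images are virtually abelian. Hence every homomorphic image of $\Gamma$ in $\mathrm{Isom}(X)$ is virtually abelian, and none is a uniform lattice.
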